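\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Herman rings without critical points]{Herman rings of meromorphic functions without critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which quasiconformal equivalence classes of locally univalent meromorphic functions with a totally disconnected singular set contain a function with Herman rings. If a class contains one, then all periods except one, namely all $p\geq2$, occur in it. In particular, functions whose Schwarzian derivative is a polynomial of degree $m$ can have Herman rings of period $p$ if and only if $m\geq2$ and $p\geq2$.
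\end{abstract}


\maketitle

\section{Introduction}

Let $f:\C\to\EC$ be a transcendental meromorphic function. A point belongs to the Fatou set of $f$ if all iterates are defined and form a normal family near it. A Fatou component of period $p$ is a \textit{Herman ring} with rotation number $\theta\notin\mathbb{Q}$ if $f^p$ is conformally conjugate there to the rotation $\zeta\mapsto e^{2\pi i\theta}\zeta$ of a round annulus. Such components were found for rational maps by Herman \cite{Her79} and Shishikura \cite{Shi87}. Transcendental examples were constructed by Dom\'inguez and Fagella \cite{DF04}, Fagella and Peter \cite{FP12}, and Yang \cite{Yan22}. To our knowledge, all previous examples have critical points.

For rational maps, Herman rings require many critical points. They do not occur in degree two \cite{Shi87}, or when there are only two critical points \cite{Mil00}. After partial results of Hu and Xiao \cite{HX19}, Fu, Su and Yang \cite{FSY26} showed that at least four critical values are needed. A transcendental function, however, may be \textit{locally univalent}: it may have neither zeros of $f'$ nor multiple poles. The classical examples are the \textit{Nevanlinna functions}, whose Schwarzian derivative is a non-zero polynomial \cite{Nev32}. Their dynamics has been studied since the work of Devaney and Keen \cite{DK89}, and Herman rings have been excluded in some families with two asymptotic values \cite{CK21}, \cite{CK22}. In this paper we settle the question of whether, and when, such functions have Herman rings.

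The \textit{singular set} $S(f)$ is the smallest closed subset of $\EC$ over whose complement $f$ is a covering map. As in \cite{EL92}, the natural parameter space of $f$ is the class $\M_f$ of all meromorphic functions $\varphi\circ f\circ\psi^{-1}$, where $\varphi:\EC\to\EC$ and $\psi:\C\to\C$ are quasiconformal homeomorphisms. An \textit{inverse branch} of $f$ on a domain $E\subset\EC$ is a holomorphic map $h:E\to\C$ with $f\circ h=\mathrm{id}$.

\begin{main}
Let $f$ be a locally univalent transcendental meromorphic function. Then $f$ has no Herman ring of period one. If $S(f)$ is totally disconnected, for example finite, then the following are equivalent.
\begin{itemize}
\item[(a)] Some function in $\M_f$ has a Herman ring.
\item[(b)] The sphere is the union of two Jordan domains, on each of which $f$ has an inverse branch.
\item[(c)] For every $p\geq2$ and every Brjuno number $\theta$, some function in $\M_f$ has a cycle of Herman rings of exact period $p$ and rotation number $\theta$.
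\end{itemize}
\end{main}

Condition (b) involves no iteration. For Nevanlinna functions it leads to the following complete answer.

\begin{cor}
Let $m\geq0$ and $p\geq1$. There is a Nevanlinna function with Schwarzian derivative of degree $m$ and with a Herman ring of exact period $p$ if and only if $m\geq2$ and $p\geq2$. In that case the rotation number can be any Brjuno number.
\end{cor}

Thus quotients of parabolic cylinder functions, which form the case $m=2$, already have Herman rings of all periods $p\geq 2$. We shall see that (b) forces $\#S(f)\geq4$. The number of singular values does not decide the question, however. The function $\int_0^z e^{-t^n}dt$ has $n+1$ singular values, and it fails (b) because it omits $\infty$.

The necessity of (b) rests on an argument of Fu, Su and Yang \cite{FSY26}, who used lengths of boundary geodesics to exclude certain nested configurations. Lemma \ref{lem:length} below is theirs, and Lemma \ref{lem:necessary} adapts their proof to our setting. The main new step is the implication (b)$\Rightarrow$(c). We stretch an annulus lying in both Jordan domains and prove that, relative to their distance, the images of the two inverse branches shrink only subexponentially (Lemma \ref{lem:size}). On a logarithmic scale, a suitable function in $\M_f$ then acts as an exchange of two intervals. Periodic orbits of this exchange are turned into Herman rings by the linearization theorem of Arnold and Risler. The idea of describing Herman rings by piecewise linear maps goes back to Shishikura \cite{Shi89}.

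For other results on Herman rings of transcendental functions, we refer to \cite{Nay16} and to the survey \cite{CGN25}.

\section{Proof of the Main Theorem}

Throughout this section, $f$ is a locally univalent transcendental meromorphic function. Every function in $\M_f$ has these properties as well. Condition (b) and the total disconnectedness of the singular set depend only on the class $\M_f$. We start with a classical application of the argument principle.

\begin{lem}\label{lem:disk}
Let $D\subset\C$ be a bounded Jordan domain with smooth boundary, and suppose that $f(\partial D)$ lies in a smooth Jordan curve $\gamma$. Then $f$ maps $\overline D$ homeomorphically onto the closure of a component of $\EC\setminus\gamma$.
\end{lem}

\begin{proof}
Orient $\partial D$ positively. The map $f:\partial D\to\gamma$ is a covering of some degree $k\geq1$. After post-composing with a M\"obius transformation, we may assume that $\gamma\subset\C$ and that $f(\partial D)$ runs around $\gamma$ in the positive direction. The tangent vector of $\partial D$ turns once and that of its image turns $k$ times. Hence $f'|_{\partial D}$ has winding number $k-1$ about $0$.

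Let $n$ be the number of poles of $f$ in $D$. Then $f'$ has $n$ double poles and no zeros in $D$, so $k-1=-2n$. Therefore $k=1$ and $n=0$. The argument principle, applied to $f-w$, now gives the conclusion.
\end{proof}

The next statement is \cite[Lemma 2.2]{FSY26}. We recall its short proof.

\begin{lem}\label{lem:length}
Let $\Omega\subsetneq\Omega'$ be domains in $\EC$, each of which is the complement of $n\geq2$ disjoint closed Jordan disks. Suppose that every complementary disk of $\Omega$ contains exactly one complementary disk of $\Omega'$. Then $\Omega$ and $\Omega'$ are not conformally equivalent.
\end{lem}

\begin{proof}
Let $\Lambda(\Omega)$ be the sum, over the $n$ complementary disks, of the length of the closed hyperbolic geodesic freely homotopic to the boundary of that disk. A conformal isomorphism induces a bijection of the ends, so $\Lambda$ is a conformal invariant. Each of these geodesics of $\Omega$ represents the corresponding homotopy class in $\Omega'$. By the Schwarz--Pick lemma it is strictly shorter in the metric of $\Omega'$. Hence $\Lambda(\Omega')<\Lambda(\Omega)$.
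\end{proof}

\begin{lem}\label{lem:necessary}
If $f$ has a cycle of Herman rings of exact period $p$, then $p\geq2$ and $f$ satisfies \textup{(b)}.
\end{lem}

\begin{proof}
Take an $f^p$-invariant analytic Jordan curve $\gamma_0$ in one of the rings, and put $\gamma_i=f^i(\gamma_0)$ for $i\in\Z/p\Z$. These $p$ curves lie in distinct Fatou components. The bounded domain $D_i$ enclosed by $\gamma_i$ meets the Julia set. By Lemma \ref{lem:disk}, $f$ maps $D_i$ conformally onto either $D_{i+1}$ or $\EC\setminus\overline D_{i+1}$. In the second case we call $D_{i+1}$ a \textit{target}.

Orient all the curves positively. Then $f:\gamma_i\to\gamma_{i+1}$ reverses orientation exactly when $D_{i+1}$ is a target. Since $f^p$ preserves the orientation of $\gamma_0$, the number of targets is even. It is not zero, as otherwise the iterates would be uniformly bounded on $D_0$. So there are at least two targets, and $p\geq2$. If two targets have disjoint closures, then their exteriors cover $\EC$ and (b) holds.

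Suppose that no two targets have disjoint closures. Then the targets are totally ordered by inclusion. Let $V$ be the largest one, and let $U\neq V$ be the first target that follows $V$ along the cycle. We have $\overline U\subset V$. Some iterate $F=f^k$ maps $V$ conformally onto $\EC\setminus\overline U$, and $V,f(V),\ldots,f^{k-1}(V)$ are among the domains $D_i$.

Set $B_1=U$, and define $B_{j+1}=F(B_j)$ as long as $\overline B_j\subset V$. Since $F$ is injective on $V$ and $F(V)\cap\overline B_1=\emptyset$, the closed disks $\overline B_1,\overline B_2,\ldots$ are pairwise disjoint. Each of them is bounded by one of the curves $\gamma_i$, so the construction stops. Thus there is $n\geq1$ such that $\overline B_1,\ldots,\overline B_n\subset V$ and $\overline B_{n+1}\not\subset V$. Put $B_0=\EC\setminus\overline V$. Then $F$ maps
\[
 \Omega=\EC\setminus\bigcup_{j=0}^{n}\overline B_j
 \qquad\text{conformally onto}\qquad
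 \EC\setminus\bigcup_{j=1}^{n+1}\overline B_j .
\]
The closed disks $\overline B_0$ and $\overline B_{n+1}$ intersect, both miss $B_1$, and their boundaries are equal or disjoint. So one of them contains the other. Lemma \ref{lem:length} forces $B_0=B_{n+1}$, that is, $F(\Omega)=\Omega$. All iterates of $f$ on $\Omega$ then take values in $\bigcup_iD_i$, and so $\Omega$ lies in the Fatou set. Its boundary curves lie there too. The connected set $\overline\Omega$ therefore joins $\partial U$ to $\partial V$ within the Fatou set. This is impossible, because these curves belong to distinct Fatou components.
\end{proof}

We turn to the construction. Assume that $S(f)$ is totally disconnected and that (b) holds. The complements $T_1,T_2$ of the two Jordan domains are disjoint closed disks. They lie in different components of the compact set $T_1\cup T_2\cup S(f)$, so they are separated by a smoothly bounded closed annulus that avoids this set. Map this annulus onto $\{e^{-3}\leq|w|\leq e^3\}$ by an orientation-preserving diffeomorphism of $\EC$. By the measurable Riemann mapping theorem, we may replace $f$ by an element of $\M_f$ such that $S(f)\cap\{e^{-3}\leq|w|\leq e^3\}=\emptyset$ and $f$ has inverse branches
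\[
 h_+:\{|w|<e^3\}\to\C \qquad\text{and}\qquad h_-:\{w\in\EC:|w|>e^{-3}\}\to\C .
\]
Their images are disjoint. Indeed, otherwise the two branches would agree at a point, hence on the common annulus, and would define a non-constant holomorphic map $\EC\to\C$.

For $K\geq3$, put $k=K-2$ and define a quasiconformal homeomorphism of $\EC$ by
\[
 \varphi_K(w)=
 \begin{cases}
 e^{1-k}w, & |w|\leq e^{-1},\\
 |w|^{k-1}w, & e^{-1}\leq|w|\leq e,\\
 e^{k-1}w, & |w|\geq e.
 \end{cases}
\]
Let $\psi_K:\C\to\C$ be the quasiconformal homeomorphism for which
\[
 f_K=\varphi_K\circ f\circ\psi_K^{-1}
\]
is meromorphic, normalized by $\psi_K(h_+(0))=0$ and $\psi_K(h_-(\infty))=1$. On the unit disk $\D$, define
\[
 \alpha(\zeta)=\psi_K\circ h_+\circ\varphi_K^{-1}(e^K\zeta),\qquad
 \beta(\zeta)=\psi_K\circ h_-\circ\varphi_K^{-1}(e^{-K}/\zeta).
\]
These are univalent functions with disjoint images, and
\begin{equation}\label{eq:branches}
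 \alpha(0)=0,\quad \beta(0)=1,\quad f_K(\alpha(\zeta))=e^K\zeta,\quad f_K(\beta(\zeta))=e^{-K}/\zeta .
\end{equation}
Write $a=\alpha'(0)$ and $b=\beta'(0)$. Both numbers depend on $K$.

\begin{lem}\label{lem:size}
We have $|a|,|b|\leq4$. Moreover, $\log|a|=o(K)$ and $\log|b|=o(K)$ as $K\to\infty$.
\end{lem}

\begin{proof}
Since $\alpha$ omits $1$ and $\beta$ omits $0$, the first assertion follows from Koebe's one-quarter theorem. By symmetry it suffices to prove the second one for $a$. Suppose that it fails. Then there is $c>0$ such that
\begin{equation}\label{eq:small}
 \log\frac1{5|a|}\geq cK
\end{equation}
along a sequence $K\to\infty$, to which we restrict from now on.

\smallskip
\emph{Step 1: The preimage of the stretched annulus.}
Let $A=\{e^{-1}\leq|w|\leq e\}$ and $\Sigma=f^{-1}(A)$. The set $\Sigma$ is closed and locally connected, so its components form a locally finite family. Since $f$ is a covering over a neighborhood of $A$, each component is either a compact annulus or is identified by $x+iy=\log f$ with the strip $[-1,1]\times\R$.

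For a compact component $R$, let $\widehat R$ be the closed disk bounded by its outer boundary. By Lemma \ref{lem:disk}, $f$ is injective on $\widehat R$. As $f(R)=A$, we get $\widehat R\cap\Sigma=R$. Hence the disks $\widehat R$ are pairwise disjoint, and they form a locally finite family. It follows that
\[
 W=\C\setminus\bigcup_R\widehat R
\]
is open and connected: a path meets only finitely many of the disks and can be diverted around each of them.

One of these disks is $h_+(\{|w|\leq e\})$. The annulus $W_+=h_+(\{e<|w|<e^2\})$ is adjacent to it from the outside and avoids $\Sigma$, so $W_+\subset W$. Likewise, $W_-=h_-(\{e^{-2}<|w|<e^{-1}\})$ is contained in $W$.

\smallskip
\emph{Step 2: Functions of small energy.}
Put $r=e^{-1}$. The sets $\psi_K(W_+)$ and $\psi_K(W_-)$ lie in the images of $\{|\zeta|\leq r\}$ under $\alpha$ and $\beta$, respectively. Since $\beta$ is univalent and omits $0$, Koebe's theorem gives $|\beta'/\beta|\leq4/(1-|\zeta|^2)$. Together with the growth theorem for $\alpha$, this yields
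\[
 |\alpha(\zeta)|\leq\frac{r|a|}{(1-r)^2}<|a|
 \quad\text{and}\quad
 |\beta(\zeta)|\geq\Big(\frac{1-r}{1+r}\Big)^2>\frac15
 \qquad\text{for }|\zeta|\leq r .
\]
Let $u_K:\C\to[0,1]$ be the continuous function that equals $0$ for $|z|\leq|a|$, equals $1$ for $|z|\geq1/5$, and is affine in $\log|z|$ in between. By \eqref{eq:small}, its Dirichlet integral is at most $2\pi/(cK)$.

The function $v_K=u_K\circ\psi_K$ belongs to the Sobolev space $H^1_{\mathrm{loc}}(\C)$. It equals $0$ on $W_+$ and $1$ on $W_-$. The map $\psi_K$ is conformal off $\Sigma$. On $\Sigma$, in the local coordinate $x+iy=\log f$, we have $\log(f_K\circ\psi_K)=kx+iy$. Conformal invariance of the Dirichlet integral therefore gives
\begin{equation}\label{eq:energy}
 \int_{\C\setminus\Sigma}|\nabla v_K|^2
 +\int_\Sigma\Big(\frac1k(\partial_xv_K)^2+k(\partial_yv_K)^2\Big)\,dx\,dy\leq\frac{2\pi}{cK}.
\end{equation}

\smallskip
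\emph{Step 3: Passing to the limit.}
Since $1\leq k\leq K$, inequality \eqref{eq:energy} shows that the Dirichlet integral of $v_K$ over $\C$ is at most $2\pi/c$. Also $0\leq v_K\leq1$. A subsequence thus converges weakly in $H^1_{\mathrm{loc}}(\C)$ to a function $v$ with finite Dirichlet integral. By \eqref{eq:energy}, we have $\nabla v=0$ almost everywhere off $\Sigma$, and $\partial_yv=0$ almost everywhere on $\Sigma$.

On a strip component of $\Sigma$, the function $v$ depends only on $x$. The strip has infinite length and the Dirichlet integral is finite, so $v$ is constant there. Consequently $\nabla v=0$ almost everywhere on the domain $W$, and $v$ is almost everywhere constant on $W$. But $v=0$ on $W_+$ and $v=1$ on $W_-$. This contradiction proves the lemma.
\end{proof}

We need the following local linearization theorem. It is due to Arnold \cite{Arn61} for Diophantine numbers and to Risler \cite{Ris99} for Brjuno numbers; see also \cite[Theorem 5.2]{MS03} and \cite{GY22}.

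\begin{thm}\label{thm:risler}
Let $\theta$ be a Brjuno number. There exist $\Delta>0$ and $\varepsilon>0$ with the following property. Let $\Pi=\{\xi\in\C/\Z:|\operatorname{Im}\xi|<\Delta\}$, and let $\mathcal B$ be the set of holomorphic functions $u:\Pi\to\C$ with $\sup|u|<\varepsilon$, endowed with the supremum norm. Then there is a continuous function $\ell:\mathcal B\to\C$ with $\ell(0)=0$ such that, for every $u\in\mathcal B$, the map
\[
 \xi\mapsto\xi+\theta+\ell(u)+u(\xi)
\]
has an invariant essential subannulus of $\Pi$ on which it is conformally conjugate to the rotation by $\theta$.
\end{thm}

\begin{proof}[Proof of the Main Theorem]
Lemma \ref{lem:necessary} gives the assertion on period one and the implication (a)$\Rightarrow$(b). Clearly (c) implies (a). Assume (b), and fix $p\geq2$ and a Brjuno number $\theta$. We use the functions $f_K$ constructed above, and all asymptotic notation refers to $K\to\infty$.

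\smallskip
\emph{Step 1: An almost piecewise linear map.}
Let $\mu(\omega)=\omega/(1+\omega)$. For $\lambda\neq0$, consider
\[
 g=\mu\circ(\lambda f_K)\in\M_f
 \qquad\text{and its conjugate}\qquad
 G=\mu^{-1}\circ g\circ\mu=\lambda f_K\circ\mu .
\]
The essential singularity of $G$ is $\omega=-1$. By Koebe's theorem and Cauchy's estimates,
\[
 \alpha^{-1}(z)=\frac za\Big(1+O\Big(\Big|\frac za\Big|\Big)\Big),\qquad
 \beta^{-1}(z)=\frac{z-1}b\Big(1+O\Big(\Big|\frac{z-1}b\Big|\Big)\Big)
\]
for $|z|\leq|a|/8$ and $|z-1|\leq|b|/8$ respectively, with absolute constants. Set
\[
 P=\lambda e^K/a \qquad\text{and}\qquad Q=-\lambda e^{-K}b .
\]
Using \eqref{eq:branches}, the identity $\mu(\omega)-1=-1/(1+\omega)$ and the bounds $|a|,|b|\leq4$, we obtain
\begin{equation}\label{eq:linear}
 G(\omega)=
 \begin{cases}
 P\omega\,\big(1+O(|\omega/a|)\big), & |\omega|\leq|a|/16,\\[2pt]
 Q\omega\,\big(1+O(|b\omega|^{-1})\big), & |\omega|\geq16/|b|,
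 \end{cases}
\end{equation}
again with absolute constants.

\smallskip
\emph{Step 2: The choice of $\lambda$.}
We have $P^{p-1}Q=-\lambda^pe^{(p-2)K}b/a^{p-1}$. Choose $\lambda_0$ so that this number equals $e^{2\pi i\theta}$. For $t\in\overline\D$, take $\lambda=\lambda_0e^{2\pi it/p}$ and denote the resulting map $G$ by $G_t$. By Lemma \ref{lem:size}, uniformly in $t$,
\begin{equation}\label{eq:multipliers}
 P^{p-1}Q=e^{2\pi i(\theta+t)}\qquad\text{and}\qquad\log|P|=\frac{2K}p+o(K).
\end{equation}
For $0\leq j\leq p-1$, put
\[
 x_j=\frac{(2j-2p+3)K}{p},\qquad
 Z_j=\Big\{\omega:\big|\log|\omega|-x_j\big|\leq\frac K{2p}\Big\}.
\]
These round annuli are pairwise disjoint. The first $p-1$ of them lie in $\{|\omega|\leq e^{-K/(2p)}\}$, and $Z_{p-1}$ lies in $\{|\omega|\geq e^{K/(2p)}\}$. Lemma \ref{lem:size} and \eqref{eq:linear} give, uniformly in $t$ and $\omega$,
\[
 G_t(\omega)=P\omega(1+o(1))\ \text{ on } Z_0\cup\cdots\cup Z_{p-2},
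 \qquad
 G_t(\omega)=Q\omega(1+o(1))\ \text{ on } Z_{p-1}.
\]

Let $\Pi$ be as in Theorem \ref{thm:risler}, and write $\omega=e^{x_0+2\pi i\xi}$ with $\xi\in\overline\Pi$. By \eqref{eq:multipliers} and induction on $j$, we have $\log|G_t^j(\omega)|=x_j+o(K)$ for $0\leq j\leq p-1$. In particular $G_t^j(\omega)\in Z_j$ when $K$ is large. Therefore
\[
 G_t^p(\omega)=e^{2\pi i(\theta+t)}\omega\,(1+o(1)).
\]
In the coordinate $\xi$, the map $G_t^p$ thus takes the form
\[
 \xi\mapsto\xi+\theta+t+u_t(\xi),
\]
where $u_t$ is holomorphic and tends to $0$ uniformly in $(t,\xi)\in\overline\D\times\overline\Pi$. For fixed $K$, the function $u_t(\xi)$ is continuous on this compact set, so $t\mapsto u_t$ is continuous in the supremum norm.

Fix $K$ so large that $u_t\in\mathcal B$, $|\ell(u_t)|\leq1$ and $|P|>1$ for all $t\in\overline\D$. By Brouwer's fixed point theorem, there is $t\in\overline\D$ with $t=\ell(u_t)$. We fix this $t$ and write $G=G_t$. By Theorem \ref{thm:risler}, $G^p$ is conjugate to the rotation by $\theta$ on an invariant essential subannulus $Y$ of $Z_0$, and $G^j(Y)\subset Z_j$ for $0\leq j\leq p-1$.

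\smallskip
\emph{Step 3: The cycle of Herman rings.}
All iterates of $G$ are defined on $Y$ and take values in $\bigcup_jZ_j$. So $Y$ lies in a periodic Fatou component $H$, whose period $q$ divides $p$. The iterates $G^{np}$ do not converge to a constant on $Y$. By the classification of periodic Fatou components \cite[Theorem 6]{Ber93}, $H$ is a Siegel disk or a Herman ring.

Let $\gamma_0\subset Y$ be an invariant Jordan curve of $G^p$. It separates $0$ from the essential singularity $-1$. By \eqref{eq:linear}, the point $0$ is fixed with multiplier $P$, so it is repelling. Neither point belongs to $H$. Hence $H$ is a Herman ring in which $\gamma_0$ is essential, and its rotation number is $\theta$.

Finally, each curve $\gamma_j=G^j(\gamma_0)\subset Z_j$ is essential in its Herman ring and winds once around $0$. If $q<p$, then $\gamma_{p-1-q}$ and $\gamma_{p-1}$ are disjoint essential curves in the same ring. That ring then contains the annulus between them. But this annulus contains the unit circle, and hence the essential singularity $-1$. Therefore $q=p$, and the function $g\in\M_f$ has the properties required in (c).
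\end{proof}

\begin{proof}[Proof of the Corollary]
We use the following classical facts; see \cite{Nev32} and \cite[\S7.4]{Hil69}. Put $n=m+2$. A meromorphic function $f$ has as Schwarzian derivative a non-zero polynomial of degree $m$ if and only if it is locally univalent and its inverse has exactly $n$ singularities, all of them logarithmic. In particular, this property is shared by all functions in $\M_f$. In this case the plane is divided into $n$ equal sectors. Inside the $j$-th sector $f$ tends to a value $a_j$, with $a_j\neq a_{j+1}$ for $j\in\Z/n\Z$, and $S(f)=\{a_1,\ldots,a_n\}$. Moreover, for each $j$ there are a conformal map $\Phi_j$ of a right half-plane into $\C$ and a M\"obius transformation $N_j$ taking $\{0,\infty\}$ to $\{a_j,a_{j+1}\}$ such that
\begin{equation}\label{eq:hille}
 N_j^{-1}\circ f\circ\Phi_j(\zeta)=e^{2i\zeta}(1+o(1))\qquad\text{as }\operatorname{Re}\zeta\to+\infty .
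\end{equation}

Suppose first that $f$ has a Herman ring of period $p$. By the Main Theorem, $p\geq2$ and (b) holds. We claim that each of the two disjoint complementary disks $T_1,T_2$ contains at least two singular values. Otherwise, the inverse branch on $\EC\setminus T_i$ can be continued analytically along every path in a slightly larger disk, punctured at no more than one point $s\in T_i$. The branch is single-valued along a loop around $T_i$, and this loop generates the fundamental group of the punctured disk. So it extends to an inverse branch on the sphere minus at most one point. This extension is injective, hence a M\"obius transformation, which contradicts the transcendence of $f$. Thus $n\geq\#S(f)\geq4$, that is, $m\geq2$.

Conversely, let $m\geq2$. Let $w_0,w_1$ be the solutions of $w''=z^mw$ with $w_0(0)=w_1'(0)=1$ and $w_0'(0)=w_1(0)=0$. The function $f=w_1/w_0$ has Schwarzian derivative $-2z^m$, and $f(\eta z)=\eta f(z)$ for $\eta=e^{2\pi i/n}$. Hence $a_{j+1}=\eta a_j$. Since $a_{j+1}\neq a_j$, the values $a_j$ differ from $0$ and $\infty$, and so they are pairwise distinct. Choose disjoint closed Jordan disks $T_1$ and $T_2$ whose interiors contain $\{a_1,a_2\}$ and $\{a_3,a_4\}$, respectively.

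The closure of $E=N_1^{-1}(\EC\setminus T_1)$ avoids $0$ and $\infty$. So there is a bounded Jordan domain $X$ whose closure is mapped injectively by $e^{2i\zeta}$, and such that the image of $X$ contains $\overline E$. By \eqref{eq:hille}, the functions $N_1^{-1}\circ f\circ\Phi_1(\zeta+\pi l)$ converge to $e^{2i\zeta}$ uniformly near $\overline X$ as the integer $l$ tends to $+\infty$. By Rouch\'e's theorem, for large $l$ they take every value in $E$ exactly once in $X$. Hence $f$ has an inverse branch on $\EC\setminus T_1$. The same argument with $j=3$ gives an inverse branch on $\EC\setminus T_2$. Thus (b) holds, and part (c) of the Main Theorem provides the required Nevanlinna functions.
\end{proof}

\end{document}
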